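# Model Checking Higher-Order Nested Pushdown Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nested pushdown tree is the computation tree of a pushdown automaton, with an extra edge from every call to each of its returns. Kartzow extended these structures to higher-order automata, proved that their first-order theories are decidable at orders 1 and 2, and left the higher orders open. We prove decidability at every order, for a logic that also has reachability, quantifies over infinite branches and contains the μ-calculus. The automata may use collapse, provided they create no link of maximal order. Without this proviso, first-order logic is undecidable already at order 2. We also show that first-order model checking is non-elementary from order 2 on. The decidability proof turns the order reduction for collapsible pushdown parity games into a logical interpretation.

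## 1 Introduction

The subject of this paper is the model-checking problem for computation trees of higher-order pushdown automata in which calls are joined to their returns.

### Nested Pushdown Trees

The computation tree of a pushdown automaton has a decidable monadic second-order (MSO) theory. However, MSO logic cannot tell which return belongs to which call, and this is needed even to state a pre- and post-condition. Alur, Chaudhuri and Madhusudan [2] therefore added a *jump edge* from each call to its matching returns. The resulting *nested pushdown trees* may have undecidable MSO theories.

Kartzow [14] defined the analogous structures for order-$n$ pushdown automata ($n$-PDA), where a jump edge joins a $push_n$ to each matching $pop_n$. He showed that they are first-order interpretable in collapsible pushdown graphs of order $n+1$. This does not give an algorithm for $n\geq 2$, since first-order logic is undecidable on such graphs from order 3 on [5]. He settled order 2 by a detailed analysis of Ehrenfeucht–Fraïssé games.

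### Main Results

Three questions arise.

1. Is first-order logic decidable on nested pushdown trees of every order, and can one add reachability?
2. Is the problem elementary at each order, as it is at order 1?
3. Can $n$-PDA be replaced by collapsible pushdown automata ($n$-CPDA)?

The first question, without reachability, is the problem left open in [14]. To our knowledge none of the three has been answered. Our answers are as follows.

1. Yes. Decidability holds for *chain–view logic*, a fragment of MSO logic with reachability and jump edges. Its set variables range over subsets of branches, and over sets of runs that ignore what happened inside completed calls.
2. No. Plain first-order logic is non-elementary at order 2.
3. Links of order less than $n$ are harmless. Links of order $n$ make first-order logic undecidable for every $n\geq2$. So do jump edges that match the operations of order 1.

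The method comes from the solution of collapsible pushdown parity games by Broadbent, Carayol, Hague, Murawski, Ong and Serre [6, Section 6], which builds on Walukiewicz [21]. There, Éloïse announces at each call how it may return. Abelard then either *pursues* the call or *jumps* over it to an announced return. The arena of this game has order $n-1$.

We use such an arena without players. A play follows one of the two moves, whereas a *set* of nodes in the unfolded arena can follow both. Such a set records a whole run, and MSO logic can check that its announcements are true. Quantifiers over runs of order $n$ thus become set quantifiers over a tree of order $n-1$.

### Related Work

Table 1 summarises the situation. At order 1, Kartzow proved that nested pushdown trees are tree-automatic and that first-order model checking is in 2-ExpSpace [12]. He also treated reachability [13]. His tree-automatic presentation is the closest precursor of our coding, which follows the usual representation of nested words by trees [4].

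Coding elements by finite sets of nodes is a *finite sets interpretation* in the sense of Colcombet and Löding [8]. Penelle [16] used such interpretations for rewriting systems on higher-order stack trees. Chain logic is due to Thomas [19]. Our views are the summary paths of [1], and their name is borrowed from game semantics [11].

Our undecidability proof is close in spirit to that of Broadbent [5], which concerns configuration graphs of order at least 3. Our complexity lower bound compares sets by recursive formulas, as Frick and Grohe do [9].

| Automata | First-order logic | With reachability | Chain–view logic |
|---|---|---|---|
| Order 1 | 2-ExpSpace [12] | decidable [13] | **decidable** |
| Order 2, no collapse | decidable [14], **non-elementary** | **decidable** | **decidable** |
| Order $n\geq2$, no $n$-links | **decidable, non-elementary** | **decidable** | **decidable** |
| Order $n\geq2$, with $n$-links | **undecidable** | **undecidable** | not defined |

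*Table 1. Model checking nested trees. Bold entries are proved here.*

### Consequences

The set of runs satisfying a formula is recognised by a deterministic automaton of the same order. One can also decide games with call-return objectives in which Éloïse must forget the inside of completed calls.

### Structure of This Paper

Section 2 gives the definitions and Section 3 states the main theorem. Section 4 builds the tree of order $n-1$, and Section 5 interprets the nested tree in it. Section 6 proves undecidability. Section 7 completes the proof of the main theorem with the complexity lower bound. Section 8 derives the consequences.

## 2 Preliminaries

### 2.1 Basic Objects

A *tree* over a finite alphabet is a non-empty prefix-closed set of words. We see it as a structure with one successor relation per letter. Given an order on the letters, $\sqsubseteq$ denotes the lexicographic order, in which a word precedes its extensions.

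The prefix order and $\sqsubseteq$ are MSO-definable. So is finiteness, since a set is finite exactly when each of its non-empty subsets has a $\sqsubseteq$-least and a $\sqsubseteq$-greatest element.

### 2.2 Collapsible Pushdown Automata

We use the model of [6, Section 2]. A $0$-stack is a symbol, and a $(k+1)$-stack is a non-empty sequence of $k$-stacks. Every $1$-stack starts with a symbol $\bot$, which is never pushed, popped or rewritten. The operations are the identity and the following.

- $pop_k$ removes the top $(k-1)$-stack. It is undefined if that stack is alone in its $k$-stack.
- $push_k$, for $k\geq2$, duplicates the top $(k-1)$-stack. Links of order less than $k$ in the copy point inside the copy, and the other links keep their targets.
- $push_1^{\gamma,k}$ pushes the symbol $\gamma$ with a *$k$-link* to the $(k-1)$-stack just below the top one.
- $collapse$ removes everything above the target of the link of the top symbol.

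An *$n$-CPDA* has a finite set $Q$ of states and a finite set $\Delta$ of transitions. It starts in a state $q_0$ with the empty $n$-stack. A transition tests the state and the top symbol, may rewrite that symbol, applies one operation and changes the state.

An *$n$-PDA* is an $n$-CPDA without $collapse$; we take all its links to be $1$-links. An automaton is *top-link-free* if it is a $1$-PDA, or if $n\geq2$ and it creates no $n$-link. Every $n$-PDA is top-link-free.

Suppose that transitions are labelled, and that each configuration has at most one successor per label. The label sequences that can be followed from the initial configuration then form *the tree of the automaton*. A $0$-CPDA is a finite automaton. We rely on two known results.

**Theorem 2.1** ([10, 7], see [6, Section 8]; [17] for $m=0$). *Let $T$ be the tree of a given $m$-CPDA.*

1. *One can decide whether a given MSO sentence holds in $T$.*
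2. *Given finitely many MSO sentences, one can construct a deterministic $m$-CPDA, possibly with silent transitions, whose state after reading $w\in T$ tells which of them hold in the subtree at $w$.*

### 2.3 Nested Trees

A *run* is a finite or infinite sequence of transitions that can be fired from the initial configuration. The *height* of a finite run is the number of $(n-1)$-stacks in the stack it reaches.

The *nested tree* $N(\mathcal A)$ of an $n$-CPDA $\mathcal A$ has the finite runs as its elements. It has an edge $\pi\to_\delta\pi\delta$ whenever $\pi\delta$ is a run. It has a *jump edge* $\pi\hookrightarrow\pi'$ whenever the following hold:

- $\pi$ is a prefix of $\pi'$ and $|\pi'|\geq|\pi|+2$;
- the two runs have the same height;
- all runs strictly between them are higher.

For $n$-PDA this is the structure of [14]. Every element has at most one incoming jump edge.

We write FO for first-order logic over $\to_\delta$ and $\hookrightarrow$. The formula $x\to y$ is the disjunction of the $x\to_\delta y$. The FO formula $q(x)$ says that $x$ ends in state $q$.

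For one negative result we also use a relation $\hookrightarrow_1$. We put $\pi\hookrightarrow_1\pi'$ if the transition following $\pi$ in $\pi'$ pushes a symbol, and the last transition of $\pi'$ is a $pop_1$ that removes this symbol or a copy of it.

### 2.4 Views and Chain–View Logic

Let $\mathcal A$ be top-link-free. A transition is a *call* if it performs $push_n$ (or pushes a symbol, when $n=1$). It is a *return* if it performs $pop_n$, and *internal* otherwise.

A finite or infinite word over $\Delta$ is *admissible* if none of its finite prefixes has more returns than calls. It is *well matched* if, in addition, it is finite and has equally many of both. Runs are admissible.

A finite admissible word that ends in a return $\eta$ factors uniquely as $\pi\delta\rho\eta$, with $\delta$ a call and $\rho$ well matched. The jump edges of $N(\mathcal A)$ are exactly the pairs of runs $(\pi,\pi\delta\rho\eta)$ of this form.

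Let $D$ be the alphabet that consists of

- the internal transitions;
- the calls, which we name *pursue letters*;
- the *jump letters* $(\delta,\eta)$, where $\delta$ is a call and $\eta$ a return.

The *view* of a finite admissible word is the word over $D$ defined by $\mathrm{view}(\varepsilon)=\varepsilon$ and
$$
\begin{aligned}
\mathrm{view}(\pi\delta)&=\mathrm{view}(\pi)\,\delta &&\text{if $\delta$ is not a return,}\\
\mathrm{view}(\pi\delta\rho\eta)&=\mathrm{view}(\pi)\,(\delta,\eta)&&\text{for a factorisation as above.}
\end{aligned}
$$
So the view replaces every outermost completed call by one letter. The view of a well-matched word contains no pursue letter. By induction on $\rho$, all finite admissible $\pi$ and $\rho$ satisfy
$$\mathrm{view}(\pi\rho)=\mathrm{view}(\pi)\,\mathrm{view}(\rho).\tag{1}$$

Write $\pi\le\pi'$ for the prefix order, which is reachability in $N(\mathcal A)$. Write $\pi\sim\pi'$ if the two runs have the same view. A *chain* is a finite or infinite set of elements that is linearly ordered by $\le$. A set is *view-closed* if it is a union of $\sim$-classes.

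*Chain–view logic* (CVL) is MSO logic over $\to_\delta$, $\hookrightarrow$, $\le$ and $\sim$ with two sorts of set variables. Variables of the first sort range over chains, and those of the second over view-closed sets.

**Example 2.2.** Let $err(x)$ be the formula $\exists y\,\exists z\,(y\to_\tau z\wedge z\le x)$, where $\tau$ is an error transition. The sentence
$$\forall x\,\forall y\,\big(x\sim y\Rightarrow(err(x)\Leftrightarrow err(y))\big)$$
says that one can tell whether an error has occurred without looking inside completed calls.

## 3 Main Result

**Theorem 3.1.**

1. *Given $n$, a top-link-free $n$-CPDA $\mathcal A$ and a CVL sentence $\varphi$, one can decide whether $N(\mathcal A)\models\varphi$.*
2. *For every $n\geq2$ this problem is not elementary, even for $n$-PDA and FO sentences.*
3. *For every $n\geq2$ there is an $n$-CPDA $\mathcal A$ such that the FO theory of $N(\mathcal A)$ is undecidable. There is also an $n$-PDA $\mathcal A'$ such that the first-order theory of $(N(\mathcal A'),\hookrightarrow_1)$ is undecidable.*

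The first item is proved in two steps. We build a tree of order $n-1$ (Section 4) and translate CVL into MSO logic over that tree (Section 5). The third item is proved in Section 6 and the second in Section 7.

## 4 The Summary Tree

### 4.1 Abstract Pushdown Automata

As in [6, Section 6.1], we treat the $(n-1)$-stacks as letters of an infinite alphabet. An *abstract pushdown automaton* has finite sets $Q$ and $\Delta$, an initial state $q_0$, an arbitrary set $A$ of *frames* and an initial frame $a_0$.

Each transition $\delta$ is internal, a call or a return. It has a source state, a target state $t(\delta)$ and a partial map $f_\delta:A\to A$. A call has a second partial map $g_\delta$ with the same domain. We say that $\delta$ is *enabled* at $(q,a)$ if $q$ is its source and $f_\delta(a)$ is defined.

A configuration is a state together with a non-empty sequence of frames. A transition enabled at the current state and top frame $a$ moves to its target state and acts on the frames as follows.

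- An internal transition replaces $a$ by $f_\delta(a)$.
- A call replaces $a$ by the two frames $f_\delta(a)\,g_\delta(a)$.
- A return removes $a$, provided that it is not the only frame.

The definitions of Sections 2.3 and 2.4 apply unchanged, the height being the number of frames.

A top-link-free $n$-CPDA is an automaton of this kind. Its frames are the $(n-1)$-stacks, and no link leaves a frame. The map $f_\delta$ tests and rewrites the top symbol, and also applies the operation of $\delta$ if $\delta$ is internal. For a call we take $g_\delta=f_\delta$ when $n\geq2$. When $n=1$, $g_\delta(a)$ is the pushed symbol.

### 4.2 Pursuing and Jumping

The *summary graph* has vertex set $Q\times A$, together with a sink. Each transition enabled at $(q,a)$ gives edges out of $(q,a)$ as follows.

- An internal transition $\delta$ gives an edge labelled $\delta$ to $(t(\delta),f_\delta(a))$.
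- A call $\delta$ gives a *pursue edge* labelled $\delta$ to $(t(\delta),g_\delta(a))$. For every return $\eta$, it also gives a *jump edge* labelled $(\delta,\eta)$ to $(t(\eta),f_\delta(a))$.
- A return $\eta$ gives an edge labelled $\eta$ to the sink.

The *summary tree* $T(\mathcal A)$ is the set of label sequences of paths from $(q_0,a_0)$.

The letter $(\delta,\eta)$ announces that the call $\delta$ will end with the return $\eta$. The graph does not check this announcement. In [6] the check is made by Abelard; here it will be made by a formula.

**Proposition 4.1.** *If $\mathcal A$ is a top-link-free $n$-CPDA, then $T(\mathcal A)$ is the tree of an $(n-1)$-CPDA that can be computed from $\mathcal A$.*

*Proof.* For $n=1$ the summary graph is finite. For $n\geq2$, the vertices other than the sink are pairs of a state and an $(n-1)$-stack. An internal edge applies a transition of $\mathcal A$ whose operation is available at order $n-1$. Pursue and jump edges test and possibly rewrite the top symbol, and change the state. An edge labelled by a return makes such a test and enters a new state without outgoing transitions. Each vertex has at most one successor per label. ∎

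## 5 Coding Runs by Sets

### 5.1 Main Result

**Theorem 5.1.** *From a CVL sentence $\varphi$ and the set $\Delta$, with the kind of each transition, one can compute an MSO sentence $\varphi^*$ such that every abstract pushdown automaton $\mathcal A$ with these transitions satisfies*
$$N(\mathcal A)\models\varphi\iff T(\mathcal A)\models\varphi^*.$$

Fix $\mathcal A$ and write $T=T(\mathcal A)$. Order the letters so that the jump letters come last. The *code* of a finite or infinite admissible word $\pi$ is
$$\mathrm{Code}(\pi)=\{\mathrm{view}(\sigma)\mid\sigma\text{ is a finite prefix of }\pi\}.$$
We show that the code determines the word, and that codes of runs are MSO-definable in $T$.

### 5.2 Recovering a Word from Its Code

**Lemma 5.2.** *Let $\pi$ be admissible.*

1. *The views of the finite prefixes of $\pi$ increase strictly for $\sqsubseteq$.*
2. *$\mathrm{Code}(\pi)$ determines $\pi$.*
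3. *A finite admissible word $\sigma$ is a prefix of $\pi$ if and only if $\mathrm{Code}(\sigma)$ is an initial segment of $\mathrm{Code}(\pi)$ for $\sqsubseteq$.*

*Proof.* An internal transition or a call extends the view. Consider a return $\eta$ that follows $\sigma\delta\rho$, with $\delta$ a call and $\rho$ well matched. By (1), the view changes from $\mathrm{view}(\sigma)\,\delta\,\mathrm{view}(\rho)$ to $\mathrm{view}(\sigma)\,(\delta,\eta)$. The latter is larger because jump letters come last. This proves the first item.

The last letter of the view of a non-empty word determines the last transition of that word. So $\pi$ is recovered by listing its code in increasing order, which proves the second item.

By the first item, the non-empty finite initial segments of $\mathrm{Code}(\pi)$ are the codes of the finite prefixes of $\pi$. The third item now follows from the second. ∎

### 5.3 The Shape of Codes

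For a tree $X\subseteq D^*$ and a letter $d$, let $X_d=\{w\mid dw\in X\}$. Call $X$ *closed* if it has a leaf that contains no pursue letter.

Call $X$ *well formed* if, for every $w\in X$, the set $\{d\mid wd\in X\}$ has one of the following forms:

- it is empty;
- it is $\{\delta\}$, where $\delta$ is internal or a call;
- it is $\{\delta,(\delta,\eta)\}$, and the subtree of $X$ at $w\delta$ is finite and closed.

In a well-formed tree, every node has at most one child whose last letter is not a pursue letter. So in the third case there is exactly one leaf of $X$ that is reached from $w\delta$ without a pursue letter. We call it the *exit* of $w$.

**Lemma 5.3.** *The well-formed trees are exactly the codes of admissible words. Moreover, if $\sigma\delta\rho\eta$ is a prefix of $\pi$, with $\delta$ a call, $\rho$ well matched and $\eta$ a return, then the exit of $\mathrm{view}(\sigma)$ in $\mathrm{Code}(\pi)$ is $\mathrm{view}(\sigma\delta\rho)$.*

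*Proof.* Let $X=\mathrm{Code}(\pi)$. The view of a non-empty prefix is the view of a shorter prefix followed by one letter, so $X$ is a tree.

Let $w=\mathrm{view}(\sigma)$, where $\sigma$ is a finite prefix of $\pi$. By Lemma 5.2, no other prefix has this view. Hence the definition of views gives the children of $w$:

- there is a child $w\delta$ if $\sigma$ is followed by a transition $\delta$ that is not a return;
- there is a second child $w(\delta,\eta)$ if, moreover, $\delta$ is a call and $\pi$ has a prefix $\sigma\delta\rho\eta$ as in the statement.

There are no others.

Suppose that the second child exists. All elements of $X$ that extend $w\delta$ are smaller than $w(\delta,\eta)$, so there are finitely many of them by Lemma 5.2. The node $\mathrm{view}(\sigma\delta\rho)=w\,\delta\,\mathrm{view}(\rho)$ is a leaf, because $\sigma\delta\rho$ is followed by a return. Also, $\mathrm{view}(\rho)$ contains no pursue letter. So $X$ is well formed and the exit is as stated.

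Conversely, let $X$ be well formed and finite. We show by induction on $|X|$ that $X=\mathrm{Code}(\pi)$ for some admissible $\pi$, which is well matched if $X$ is closed. The subtrees of $X$ are well formed, and there are three cases at the root.

- The root is a leaf. Take $\pi=\varepsilon$.
- Its only child is $\delta$. Write $X_\delta=\mathrm{Code}(\pi')$ and take $\pi=\delta\pi'$. If $X$ is closed, then $\delta$ is internal and $X_\delta$ is closed.
- Its children are $\delta$ and $(\delta,\eta)$. Then $X_\delta$ is closed, so $X_\delta=\mathrm{Code}(\rho)$ with $\rho$ well matched. Write $X_{(\delta,\eta)}=\mathrm{Code}(\pi')$ and take $\pi=\delta\rho\eta\pi'$. If $X$ is closed, so is $X_{(\delta,\eta)}$.

In each case (1) gives $\mathrm{Code}(\pi)=X$, and $\pi$ is well matched if $X$ is closed.

Finally, let $X$ be well formed and infinite. The last two cases still split off a block $\delta$ or $\delta\rho\eta$, because $X_\delta$ is finite in the third case. What remains is an infinite well-formed tree, so we can repeat this forever. After $i$ blocks $B_1,\dots,B_i$ we have
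$$X=\mathrm{Code}(B_1\cdots B_i)\ \cup\ \mathrm{view}(B_1\cdots B_i)\,X'$$
for some tree $X'$, and the view in this equation has length $i$. Thus $\mathrm{Code}(B_1\cdots B_i)$ is included in $X$ and contains all its words of length at most $i$. Hence $X=\mathrm{Code}(B_1B_2\cdots)$. ∎

### 5.4 Checking the Announcements

**Lemma 5.4.** *An admissible word $\pi$ is a run if and only if the following two conditions hold.*

1. *$\mathrm{Code}(\pi)\subseteq T$.*
2. *Whenever $w(\delta,\eta)\in\mathrm{Code}(\pi)$, the exit $e$ of $w$ satisfies $e\eta\in T$.*

*Proof.* We first prove the following claim.

> If a finite run ends in state $q$ with top frame $a$, then its view labels a path from $(q_0,a_0)$ to $(q,a)$ in the summary graph.

We use induction on the run. The empty run, internal transitions and calls are immediate from the definitions.

Consider a run $\sigma\delta\rho\eta$ with $\delta$ a call, $\rho$ well matched and $\eta$ a return. Let $a$ be the top frame after $\sigma$. The call leaves $f_\delta(a)$ just below the top, and $\rho$ does not touch that frame. So the run ends in state $t(\eta)$ with top frame $f_\delta(a)$. This pair is the end of the edge $(\delta,\eta)$ out of the vertex reached by $\mathrm{view}(\sigma)$. The claim follows.

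Now let $\sigma\tau$ be a prefix of $\pi$, where $\sigma$ is a run and $\tau$ a transition. If $\tau$ is a return, then $\sigma$ has height at least 2 by admissibility. So in all cases, by the claim,
$$\sigma\tau\text{ is a run}\iff\mathrm{view}(\sigma)\,\tau\in T.$$
If $\tau$ is not a return, the right-hand side is the instance of condition 1 for $\mathrm{view}(\sigma\tau)$. If $\tau$ is a return, it is the instance of condition 2 for $\mathrm{view}(\sigma\tau)$, by Lemma 5.3.

Hence the two conditions imply, by induction, that every finite prefix of $\pi$ is a run. Conversely, let $\pi$ be a run. Condition 1 follows from the claim. Condition 2 follows from the displayed equivalence, since every element of $\mathrm{Code}(\pi)$ that ends in a jump letter is the view of a prefix that ends in a return. ∎

### 5.5 Proof of Theorem 5.1

Being a well-formed subset of $T\cap D^*$ is MSO-definable in $T$, and so is condition 2 of Lemma 5.4. By Lemmas 5.3 and 5.4, there is therefore an MSO formula $\mathrm{Run}(X)$ that defines the codes of finite and infinite runs. It depends only on $\Delta$ and the kinds of the transitions.

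Write $X\preceq Y$ if $X$ is an initial segment of $Y$ for $\sqsubseteq$. For finite $X$, write $\max X$ for its $\sqsubseteq$-greatest element. Both are MSO-definable. By Lemma 5.2, a finite run $\pi$ satisfies $\max\mathrm{Code}(\pi)=\mathrm{view}(\pi)$.

We represent the three sorts of variables as follows.

- **Elements.** A variable $x$ becomes a finite set $Z_x$ satisfying $\mathrm{Run}$. By Lemma 5.2, such sets are in bijection with the elements of $N(\mathcal A)$.
- **Chains.** A variable $C$ becomes a pair $(X_C,Y_C)$ with $\mathrm{Run}(X_C)$ and $Y_C\subseteq X_C$. The pair stands for those finite prefixes of the run coded by $X_C$ whose views lie in $Y_C$. Every chain is obtained in this way, since it consists of prefixes of one run and these have distinct views.
- **View-closed sets.** A variable $V$ becomes a set $Y_V\subseteq T$. It stands for the finite runs whose views lie in $Y_V$. Every view-closed set is obtained in this way, since views of runs belong to $T$.

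The atomic formulas are translated according to the following table.

| CVL | MSO over $T$ |
|---|---|
| $x=y$ | $Z_x=Z_y$ |
| $x\le y$ | $Z_x\preceq Z_y$ |
| $x\to_\tau y$ | $Z_x\preceq Z_y$, and $Z_y\setminus Z_x$ is a single word whose last letter is $\tau$ or of the form $(\delta,\tau)$ |
| $x\hookrightarrow y$ | $Z_x\preceq Z_y$, and $\max Z_y=(\max Z_x)\,d$ for some jump letter $d$ |
| $x\sim y$ | $\max Z_x=\max Z_y$ |
| $x\in C$ | $Z_x\preceq X_C$ and $\max Z_x\in Y_C$ |
| $x\in V$ | $\max Z_x\in Y_V$ |

All lines but the fourth are correct by Lemma 5.2 and the definitions. For the fourth, a jump edge clearly satisfies its translation. Conversely, suppose that the translation holds. Then $y$ ends in a return, so $x'\hookrightarrow y$ for some prefix $x'$ of $y$, and $\mathrm{view}(x')=\max Z_x=\mathrm{view}(x)$. Since $x$ is also a prefix of $y$, Lemma 5.2 gives $x=x'$.

Let $\varphi^*$ be obtained from $\varphi$ by translating the atoms and relativising the quantifiers to the representations above. The theorem follows by induction on formulas. ∎

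The same translation applies to formulas with free variables.

## 6 Links of Maximal Order

In the game setting, $n$-links can be removed [6, Section 5]. For nested trees they cannot, because a collapse reveals where a symbol was created.

**Theorem 6.1.** *Item 3 of Theorem 3.1 holds.*

*Proof.* We treat $n=2$. For larger $n$, replace $push_2$, $pop_2$ and $2$-links by $push_n$, $pop_n$ and $n$-links.

**The automaton.** It has one symbol $\alpha$ besides $\bot$, and its initial state is $q$. The following transitions are available whenever their operation is defined, with $i\in\{1,2\}$:
$$
\begin{array}{lll}
q\xrightarrow{push_2}v, & q_2\xrightarrow{push_2}v, & v\xrightarrow{push_1^{\alpha,2}}q,\\[4pt]
q\xrightarrow{push_2}p_1, & q_1\xrightarrow{push_2}p_2, & \\[4pt]
p_i\xrightarrow{pop_1}p_i, & p_i\xrightarrow{pop_2}q_i, & p_i\xrightarrow{collapse}f.
\end{array}
$$
A *probe* is a passage through $p_i$ that ends in $q_i$. It copies the top $1$-stack, pops some symbols from the copy and discards the copy.

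A run that ends in $q$ is a sequence of blocks of two kinds. A *vertex block* goes through $v$ and adds one symbol $\alpha$. An *edge block* makes two probes and then does the same. The top $1$-stack at the end of the run has one symbol for each block.

The *origin* of a symbol, and of its copies, is the prefix of the run that ends just before the transition into $v$ in the block that created it. An origin is in state $q$ for a vertex block, and in state $q_2$ for an edge block.

**Locating origins.** Define
$$\mathrm{Top}(z,u):=\exists z'\,\big(z\to z'\wedge f(z')\wedge u\hookrightarrow z'\big).$$
Let $z$ be in state $p_1$ or $p_2$. If its top symbol is $\bot$, then $collapse$ is undefined and the formula fails.

Otherwise, let $u$ be the origin of the top symbol, and let $h$ be the height of $u$. The link of that symbol points to the $h$-th $1$-stack. All runs after $u$, up to and including $z$, have height greater than $h$. So the collapse from $z$ leads to a run $z'$ with $u\hookrightarrow z'$. Since $z'$ has only one incoming jump edge, $\mathrm{Top}(z,\cdot)$ holds exactly of $u$.

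Next, define
$$\mathrm{In}(x,u):=\exists y\,\exists z\,\big(x\hookrightarrow y\wedge q_1(y)\wedge z\to y\wedge\mathrm{Top}(z,u)\big).$$
Let $x$ be in state $q$. Here $y$ ranges over the ends of the probes that start at $x$, and such a probe can stop at any symbol. So $\mathrm{In}(x,\cdot)$ defines the finite set of origins of the symbols in the top $1$-stack of $x$.

**Interpreting finite graphs.** Define
$$
\begin{aligned}
\mathrm{V}(x,u):={}&\mathrm{In}(x,u)\wedge q(u),\\
\mathrm{E}(x,u_1,u_2):={}&\exists u\,\exists u'\,\exists z_1\,\exists z_2\,\big(\mathrm{In}(x,u)\wedge q_2(u)\wedge u'\hookrightarrow u\\
&\quad\wedge z_1\to u'\wedge z_2\to u\wedge\mathrm{Top}(z_1,u_1)\wedge\mathrm{Top}(z_2,u_2)\big).
\end{aligned}
$$
In the second formula, $u$ is the origin of an edge block of $x$. The runs $z_1$ and $z_2$ end just before the $pop_2$ of its first and second probe. So the formula says that the probes of some edge block stopped at the symbols with origins $u_1$ and $u_2$.

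For every $x$ in state $q$, these formulas define a finite directed graph on the set $\mathrm V(x,\cdot)$. Every finite directed graph arises in this way: perform one vertex block per vertex, and then one edge block per edge, with probes that stop at its endpoints.

Let $\chi$ be a first-order sentence with one binary relation. Let $\chi^x$ be obtained by relativising its quantifiers to $\mathrm V(x,\cdot)$ and replacing its relation by $\mathrm E(x,\cdot,\cdot)$. Then $\chi$ has a finite model if and only if
$$N(\mathcal A)\models\exists x\,\big(q(x)\wedge\exists u\,\mathrm V(x,u)\wedge\chi^x\big).$$
Finite satisfiability of such sentences is undecidable by Trakhtenbrot's theorem [20].

**The automaton without collapse.** Let $\mathcal A'$ use $1$-links, and $pop_1$ in place of $collapse$. Redefine
$$\mathrm{Top}(z,u):=\exists z'\,\exists u'\,\big(z\to z'\wedge f(z')\wedge u\to u'\wedge u'\hookrightarrow_1z'\big).$$
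Here $u'$ is the run in state $v$ from which the top symbol of $z$ was pushed, so $u$ is again the origin of that symbol. The rest of the proof is unchanged. ∎

## 7 Proof of Theorem 3.1 and Complexity

For item 1, compute $\varphi^*$ by Theorem 5.1. By Proposition 4.1, $T(\mathcal A)$ is the tree of a computable $(n-1)$-CPDA. Theorem 2.1 then decides whether it satisfies $\varphi^*$. Item 3 is Theorem 6.1.

It remains to prove item 2. As before, it is enough to treat $n=2$.

Let $S_0=\{0,1\}$, and let $S_{j+1}$ be the powerset of $S_j$. Consider sentences whose variables $x^j$ range over $S_j$, and whose atoms are $0\in x^1$, $1\in x^1$ and $x^j\in y^{j+1}$. Truth of such sentences cannot be decided in elementary time [18, 15]. We reduce this problem to ours in exponential time. Fix such a sentence, and let $h$ be its largest type. We may assume that $h$ is at most the length of the sentence, after removing unused types.

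**Stacks as sets.** Take the symbols $0$ and $1$ of *level* $0$, a symbol $c_j$ of level $j$ for $1\le j\le h$, and $\bot$ of level $h+1$. The level of a $1$-stack is that of its top symbol.

The *members* of a stack $s\,c_j$ are the stacks $s'$ of level $j-1$ such that $s=s't$ and all symbols of $t$ have level less than $j$. The *value* of a stack of level $0$ is its top symbol. The value of a stack of level $j$, for $1\le j\le h$, is the set of values of its members. It belongs to $S_j$.

Every element of $S_j$ is a value. To see this, put $[b]=b$ for $b\in S_0$, and put $[x]=[x_1]\cdots[x_m]\,c_j$ for $x=\{x_1,\dots,x_m\}\in S_j$. We claim that $s\,[x]$ has value $x$ whenever $s$ has level at least $j$.

For $j=0$ this is clear. For $j\geq1$, the last symbol of $[x_i]$ has level $j-1$ and its other symbols have smaller levels. So the members of $s\,[x]$ are the stacks $s\,[x_1]\cdots[x_i]$ with $1\le i\le m$. By induction they have the values $x_i$. Taking $s=\bot$ gives the assertion.

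**The automaton.** It behaves as follows.

- In its initial state it pushes arbitrary symbols. With top symbol $\gamma\neq\bot$, it may move to a state $r_\gamma$.
- From $r_{c_j}$ it may perform $push_2$ and then $pop_1$, entering a state $s_j$.
- In $s_j$ it may pop any symbol of level less than $j$. If the top symbol $\gamma$ has level $j-1$, it may instead move to $r_\gamma$.
- From any state $r_\gamma$ it may perform $pop_2$, entering a state without outgoing transitions.

A run in a state $r_\gamma$ is given the level and value of its top $1$-stack. The runs of level $j$ are FO-definable, and their values are exactly the elements of $S_j$. Define
$$\mathrm{Mem}(x,z):=\exists y\,(x\hookrightarrow y\wedge z\to y).$$
Let $x$ have level $j\geq1$. A run performs $pop_2$ at most once, as its last step. So if $\mathrm{Mem}(x,z)$ holds, there is exactly one $push_2$ between $x$ and $z$, and $z$ is in some state $r_\gamma$. It follows that $\mathrm{Mem}(x,\cdot)$ defines a set of runs of level $j-1$ whose top $1$-stacks are exactly the members of the top $1$-stack of $x$.

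**The translation.** Let $\mathrm{Eq}_0(x,y)$ say that $x$ and $y$ end in the same state. Let $\mathrm{Eq}_{j+1}(x,y)$ be the conjunction of
$$\forall x'\,\big(\mathrm{Mem}(x,x')\Rightarrow\exists y'\,(\mathrm{Mem}(y,y')\wedge\mathrm{Eq}_j(x',y'))\big)$$
and of the same formula with $x$ and $y$ exchanged. By induction, two runs of level $j$ satisfy $\mathrm{Eq}_j$ exactly when they have the same value.

Now let each variable of type $j$ range over the runs of level $j$, and translate the atoms by
$$
\begin{aligned}
x^j\in y^{j+1}&\ \mapsto\ \exists z\,(\mathrm{Mem}(y,z)\wedge\mathrm{Eq}_j(x,z)),\\
b\in y^1&\ \mapsto\ \exists z\,(\mathrm{Mem}(y,z)\wedge r_b(z)).
\end{aligned}
$$
The resulting FO sentence holds in the nested tree exactly when the given sentence is true. Both it and the automaton are computable in exponential time. An elementary model-checking algorithm would therefore decide the original problem in elementary time, which is impossible. ∎

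## 8 Consequences

Throughout this section, $\mathcal A$ is a top-link-free $n$-CPDA and $T=T(\mathcal A)$.

### 8.1 Marking a Definable Set of Runs

The next result solves the global version of the model-checking problem.

**Theorem 8.1.** *Given a CVL formula $\varphi(x)$, one can construct a deterministic top-link-free $n$-CPDA, with silent transitions, that reads a finite run $\pi$ of $\mathcal A$ and accepts it exactly when $N(\mathcal A)\models\varphi(\pi)$.*

*Proof.* By Section 5.5 and Rabin's theorem [17], there is a nondeterministic parity tree automaton $\mathcal B$ that accepts $T$ marked by $\mathrm{Code}(\pi)$ exactly when $\varphi(\pi)$ holds.

The *profile* of a node of $T$ lists its children. For each child, it also gives the states from which $\mathcal B$ accepts the unmarked subtree at that child. By Theorem 2.1, there is a deterministic $(n-1)$-CPDA $\mathcal C$ whose state after reading $w\in T$ gives the profile of $w$.

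Write $\pi=\rho_0\delta_1\rho_1\cdots\delta_m\rho_m$, where the $\rho_i$ are well matched and the $\delta_i$ are calls. Put $u_0=\varepsilon$, $v_i=u_i\,\mathrm{view}(\rho_i)$ and $u_{i+1}=v_i\delta_{i+1}$. Mark $T$ by $\mathrm{Code}(\pi)$.

A *partial run with hole $v$* is a run of $\mathcal B$ that stops at $v$ and is accepting on all its infinite branches. Define the following finite data.

- $I_i$ is the set of states at $u_i$ in partial runs on $T$ that start in the initial state and have hole $u_i$.
- $R_i$ is the set of pairs of states at $u_i$ and $v_i$ in partial runs on the subtree at $u_i$ with hole $v_i$.

These data depend only on $\rho_0\delta_1\cdots\delta_i\rho_i$, because the views of the longer prefixes of $\pi$ lie below $v_i$.

The node $v_m$ is a leaf of $\mathrm{Code}(\pi)$. So $R_m$ and the profile of $v_m$ determine the set $K$ of states from which $\mathcal B$ accepts the marked subtree at $u_m$. The formula $\varphi(\pi)$ holds exactly when $K$ meets $I_m$.

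When one more transition is read, the data change as follows.

- **Internal transition $\delta$.** Compose $R_m$ with the one-step relation of $\mathcal B$ from $v_m$ to $v_m\delta$. This relation is determined by the profile of $v_m$, since the other children carry unmarked subtrees.
- **Call $\delta$.** The set $I_{m+1}$ is the image of $I_m$ under the same composition, and $R_{m+1}$ is the identity.
- **Return $\eta$.** Discard $I_m$ and $R_m$. Compose $R_{m-1}$ with the one-step relation from $v_{m-1}$ to $v_{m-1}(\delta_m,\eta)$. In this relation the child $u_m$ must receive a state of $K$, and the remaining children are handled by the profile of $v_{m-1}$.

The required automaton simulates $\mathcal C$ on its top $(n-1)$-stack and keeps $I_m$ and $R_m$ in its control state. It passes internal transitions to $\mathcal C$.

At a call $\delta$, it pushes a symbol that records $\delta$, $I_m$, $R_m$ and the state of $\mathcal C$. It performs $push_n$, pops the record from the copy and passes $\delta$ to $\mathcal C$.

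At a return $\eta$, it computes $K$ and performs $pop_n$. It then pops the record, which contains some call $\delta$, restores the recorded data and updates them, and passes $(\delta,\eta)$ to $\mathcal C$. For $n=1$ it only pushes and pops the records. ∎

### 8.2 The μ-Calculus

**Proposition 8.2.** *Every μ-calculus formula over the transitions and states of $\mathcal A$ can be translated into CVL.*

*Proof.* By the claim in Lemma 5.4, the view of a run determines its state and its top frame. The height exceeds 1 exactly when the view contains a pursue letter. So the view of $\pi$ determines whether $\pi\tau$ is a run.

It also determines $\mathrm{view}(\pi\tau)$. If $\tau$ is a return, one replaces the suffix that starts at the last pursue letter $\delta$ by $(\delta,\tau)$. Otherwise one appends $\tau$.

Hence the modalities preserve view-closed sets, as do complements and arbitrary unions and intersections. All fixpoint approximations are therefore view-closed. A least fixpoint is thus the least view-closed prefixed point, which CVL can express. ∎

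Theorem 3.1 consequently allows fixpoints to be combined freely with first-order quantifiers and jump edges.

### 8.3 Games with Forgetful Strategies

Divide the states of $\mathcal A$ between Éloïse and Abelard, and assume that every finite run can be extended. Let the winning condition be an MSO sentence $\chi$ about the positions of an infinite run, using $\to_\delta$, $\le$ and $\hookrightarrow$.

Call a strategy *forgetful* if its choices depend only on the view. Unlike a modular strategy [3], it may use the history of the pending calls.

**Corollary 8.3.** *One can decide whether Éloïse has a forgetful winning strategy.*

*Proof.* A forgetful strategy is a family of view-closed sets $(V_\delta)_{\delta\in\Delta}$ such that each run ending in a state of Éloïse belongs to exactly one $V_\delta$, and has a $\delta$-successor for that $\delta$. Its plays are the maximal chains that follow these choices. Subsets of a chain are chains, so $\chi$ can be relativised to a play in CVL. The existence of a forgetful winning strategy is therefore a CVL sentence, and Theorem 3.1 applies. ∎

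## 9 Perspectives

The automaton in our complexity lower bound depends on the sentence. We do not know whether a fixed $2$-PDA can have a non-elementary FO theory.

For automata with links of maximal order, Theorem 6.1 rules out full first-order logic. Its proof follows jump edges in both directions. It would be interesting to know which fragments that restrict this use remain decidable, and whether the link removal of [6] applies to them.
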